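# Locally constant factorization algebras as a right Bousfield localization

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Carmona, Flores and Muro that locally constant factorization algebras are the bifibrant objects of a model structure on prefactorization algebras. These algebras turn out to be closed under homotopy colimits, so a single right Bousfield localization suffices. We also recover the semimodel structure of those authors and its Quillen equivalences. Contrary to their claim, that semimodel structure is not a model structure, even for rational chain complexes on the line.

**Keywords:** *Factorization algebras, model categories, Bousfield localization, configuration spaces, operad.*

# 1 Introduction

*Factorization algebras* encode multilocal information in several subjects: $(i)$ they describe observables in perturbative quantum field theory [7]; $(ii)$ they serve as coefficients for homology theories of manifolds [2]; $(iii)$ in the locally constant case, they globalize algebras over the little discs operads [14]. They are defined by imposing gluing conditions on the following structure.

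**Definition 1.1.** Let $\mathsf{Disj}(X)$ be the operad whose colors are the open subsets of a space $X$, with a single operation $(U_1,\dots,U_k)\to U$ when the $U_i$ are pairwise disjoint subsets of $U$, and none otherwise. A *prefactorization algebra* on $X$ is a $\mathsf{Disj}(X)$-algebra.

Calaque asked whether a model category presents factorization algebras [5, Remark 2.1.15]. Carmona, Flores and Muro addressed the locally constant case in [6]. We reprove their main theorem.

**Theorem A.** *[§4.1] Let $X$ be a smooth manifold and let $\mathcal V$ be a right proper symmetric monoidal model category satisfying Hypothesis 1.2, for instance $\mathcal{C}\mathsf h(R)$ for a commutative ring $R\supseteq\mathbb Q$. The category of $\mathcal V$-valued prefactorization algebras on $X$ has a model structure whose bifibrant objects are the projectively bifibrant locally constant factorization algebras. The weak equivalences between them are the objectwise equivalences.*

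The idea is to look at free algebras. The free prefactorization algebra on a local system is computed by configuration spaces, which makes it a locally constant factorization algebra. The bar resolution then shows that locally constant factorization algebras are closed under all homotopy colimits, and Theorem A follows from the standard existence theorem for right Bousfield localizations. The argument needs no embedding spaces, enriched operads, localization of operads, Riemannian good covers or left Bousfield localization.

The detailed form of the result in [6] is Theorem 4.25 there, which also concerns some auxiliary structures. We recall them in §4.2 and treat them by the same method.

**Theorem B.** *[§4.2] For any $\mathcal V$ satisfying Hypothesis 1.2, the extension model structure on prefactorization algebras has a left Bousfield localization $\mathcal F\mathrm{act}^{\mathrm{lc}}_X$ at the inclusions of discs, as a left semimodel category. Its bifibrant objects, and the weak equivalences between them, are as in Theorem A. There is a commutative square of left Quillen equivalences*

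$$\begin{array}{ccc}\mathcal A\mathrm{lg}^{\mathrm{lc}}_{\mathsf E_X}&\longrightarrow&\mathcal F\mathrm{act}^{\mathrm{lc}}_X\\ \downarrow&&\downarrow\\ \mathcal A\mathrm{lg}_{\mathcal E_X}&\longrightarrow&\mathcal F\mathrm{act}^{\mathrm{enr}}_X.\end{array}$$

*If $\mathcal V$ is right proper, the identity is a left Quillen equivalence from the model category of Theorem A to $\mathcal F\mathrm{act}^{\mathrm{lc}}_X$.*

This covers every assertion of [6, Theorem 4.25] but one: that $\mathcal F\mathrm{act}^{\mathrm{lc}}_X$ is itself a model category under a left properness assumption [6, Hypothesis 4.11]. That assertion is how Theorem A is obtained in [6], and **it is false**, already for $X=\mathbb R$ and $\mathcal V=\mathcal C\mathsf h(\mathbb Q)$ (Proposition A.1). A different model structure is therefore needed, and ours asks for right properness in place of left properness. The two basic examples named in [6], chain complexes and symmetric spectra, are right proper. When $\mathcal V$ is not right proper we obtain only the semimodel structure, and we do not know whether a model structure exists.

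The treatments of Weiss codescent in [6] and by Karlsson, Scheimbauer and Walde [13] use good covers and the localization of discs at isotopy equivalences [2, 14]. See [1] for recent criteria for such localizations. Matsuoka [15] regards locally constant factorization algebras as a right localization of the *locally constant* prefactorization algebras. Our ingredients are classical. The comparison of posets of discs with configuration spaces goes back to Weiss [17, §3], and we derive it from the Seifert–van Kampen theorem as Lurie does [14, §5.4.5]. The relation between free algebras and labeled configurations appears in [2, §5], and reduction to free algebras is a standard device. What we have not found in the literature is the closure under colimits inside *all* prefactorization algebras, and its use here.

**Outline:**

- §2 recalls the definitions and shows that equivalences are detected on discs.
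- §3 computes free algebras and proves closure under colimits.
- §4.1 deduces Theorem A. §4.2, which is not needed for it, proves Theorem B.
- §5 discusses cosheafification and topological manifolds, and §A contains the counterexample.

**Conventions:**

- $X$ is a smooth $n$-manifold. A *disc* is an open subset diffeomorphic to $\mathbb R^n$, and $\mathsf D$ is the poset of discs in $X$.
- $\mathcal M_\infty$ is the $\infty$-category underlying a model category $\mathcal M$, and $|\mathsf C|$ is the classifying space of a category $\mathsf C$.
- Outside §A, colimits, tensor products and mapping spaces are derived.

**Assumptions on $\mathcal V$:** We keep the standing assumptions of [6].

**Hypothesis 1.2.** *$\mathcal V$ is a combinatorial, tractable, closed symmetric monoidal model category with cofibrant unit and a lax symmetric monoidal left Quillen functor from simplicial sets. Its weak equivalences are closed under filtered colimits, and it is symmetric h-monoidal, symmetroidal and symmetric flat.*

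We use only the following standard consequences (see [16, Theorems 5.11, 6.7 and 7.11] and the references in [6, §1]). The $\infty$-category $\mathcal V_\infty$ is presentably symmetric monoidal. Algebras over an operad $\mathcal O$ carry a combinatorial projective model structure $\mathcal A\mathrm{lg}_{\mathcal O}$, which presents $\mathrm{Alg}_{\mathcal O}(\mathcal V_\infty)$. Projectively cofibrant prefactorization algebras are objectwise cofibrant.

# 2 A reminder on factorization algebras

**Gluing conditions.** Write $\mathcal P=\mathrm{Alg}_{\mathsf{Disj}(X)}(\mathcal V_\infty)$. A *Weiss cover* of an open set $U$ is a non-empty family $(U_i)_{i\in I}$ of open subsets of $U$ such that every finite subset of $U$ lies in some $U_i$. For a non-empty finite $S\subseteq I$, put $U_S=\bigcap_{i\in S}U_i$.

**Definition 2.1.** An object $F\in\mathcal P$ is a *locally constant factorization algebra* if the following maps are equivalences:

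- (W) $\operatorname{colim}_S F(U_S)\to F(U)$, for every Weiss cover;
- (M) $\bigotimes_j F(U_j)\to F(\bigsqcup_j U_j)$, for every finite, possibly empty, family of disjoint open sets;
- (L) $F(D)\to F(D')$, for every inclusion of discs.

We denote by $\mathrm{Fact}\subseteq\mathcal P$ the full subcategory of these objects.

In [6], (L) is stated for finite disjoint unions of discs, which is equivalent given (M). The tensor product in (M) is strict there, which makes no difference for projectively cofibrant algebras.

**Lemma 2.2.** *A map $f$ in $\mathrm{Fact}$ that is an equivalence on discs is an equivalence.*

*Proof.* Call an open set *good* if $f$ is an equivalence on it. By (M), finite disjoint unions of good sets are good. Suppose $U$ has a basis of good sets that is closed under binary intersections. The finite disjoint unions of basic sets then form a Weiss cover of $U$ by good sets, closed under binary intersections. So $U$ is good by (W).

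Apply this first when $U$ lies in a disc $D\cong\mathbb R^n$, using the open coordinate boxes in $U$ together with $\varnothing$. Then apply it to an arbitrary $U$, using the open subsets of $U$ that lie in some disc. □

**Three general facts.** We use the following results from [14].

- **(F1)** Sifted colimits of algebras over an operad are computed objectwise [14, Proposition 3.2.3.1].
- **(F2)** Restriction along a map of operads $\phi\colon\mathcal O\to\mathcal O'$ has a left adjoint $\phi_\sharp$. The value $\phi_\sharp A(c)$ is the colimit of $\bigotimes_iA(o_i)$ over the category of finite families $(o_i)$ of colors of $\mathcal O$ equipped with an operation $(\phi o_i)\to c$. Products are induced by concatenating families. If $\phi$ is the inclusion of a full suboperad, then $\phi_\sharp$ is fully faithful. See [14, §3.1.3], or [4].
- **(F3)** (Seifert–van Kampen.) Let $\chi$ be a functor from a poset $\mathsf C$ to the open subsets of a space $Y$. If $\{c:y\in\chi(c)\}$ is weakly contractible for every $y\in Y$, then $\operatorname{hocolim}_{\mathsf C}\chi\to Y$ is a weak equivalence [14, Theorem A.3.1].

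# 3 Free factorization algebras

## 3.1 Discs and configurations

Let $J_k(U)$ be the poset of unordered families of $k$ pairwise disjoint discs in $U$. Here $a\leqslant b$ if there is a bijection $a\to b$ sending each disc to one that contains it. Such a bijection is unique. Put $J(U)=\coprod_{k\geqslant0}J_k(U)$.

**Lemma 3.1.** *The space-valued functor $U\mapsto|J(U)|$ satisfies* (W) *and* (L).

*Proof.* Let $C_k(U)$ be the space of unordered configurations of $k$ points in $U$. For $a\in J_k(U)$, let $N(a)\subseteq C_k(U)$ be the open set of configurations with one point in each disc of $a$. It is homeomorphic to $\mathbb R^{nk}$. For a configuration $T$, the poset $\{a:T\in N(a)\}$ is cofiltered, since discs form a neighborhood basis of each point. By (F3) we get weak equivalences

$$|J_k(U)|\longleftarrow\operatorname*{hocolim}_{a\in J_k(U)}N(a)\longrightarrow C_k(U),$$

natural in $U$. So it suffices to prove (W) and (L) for $C_k$.

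For (W), apply (F3) to the open subsets $C_k(U_S)$ of $C_k(U)$. The sets $S$ with $T\subseteq U_S$ are the non-empty finite subsets of the non-empty set $\{i:T\subseteq U_i\}$, so they form a contractible poset.

For (L), let $D\subseteq D'$ be discs and identify each with $\mathbb R^n$. Choose a round ball $B'$ of $D'$ inside $D$, and a round ball $B$ of $D$ inside $B'$. The inclusion of a round ball in $\mathbb R^n$ is isotopic, through embeddings, to a homeomorphism. Hence $C_k$ inverts $B\subseteq D$ and $B'\subseteq D'$. By 2-out-of-6 for $B\subseteq B'\subseteq D\subseteq D'$, it inverts $D\subseteq D'$. □

Let $G\colon\mathcal P\to\mathrm{Fun}(\mathsf D,\mathcal V_\infty)$ be restriction to discs, and let $\mathrm{Free}$ be its left adjoint. Viewing $\mathsf D$ as an operad with only unary operations, (F2) gives

$$\mathrm{Free}(L)(U)\simeq\operatorname*{colim}_{J(U)}L^\otimes,\qquad L^\otimes(a)=\bigotimes_{D\in a}L(D).\tag{3.1}$$

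Call $L$ a *local system* if it inverts every arrow of $\mathsf D$. Local systems form a presentable $\infty$-category $\mathrm{Loc}\simeq\mathrm{Fun}(|\mathsf D|,\mathcal V_\infty)$, closed under colimits in $\mathrm{Fun}(\mathsf D,\mathcal V_\infty)$. Condition (L) on $F$ says that $GF\in\mathrm{Loc}$.

**Proposition 3.2.** *If $L$ is a local system, then $\mathrm{Free}(L)\in\mathrm{Fact}$.*

*Proof.* The functor $L^\otimes$ inverts every arrow of $J(X)$, so it factors through a functor $\lambda\colon|J(X)|\to\mathcal V_\infty$. For a space $Y$ over $|J(X)|$, put $\Lambda(Y)=\operatorname{colim}_Y\lambda$. The functor $\Lambda$ preserves colimits: it is the cocontinuous extension of $\lambda$ to presheaves on $|J(X)|$. Since $J(U)\to|J(U)|$ is cofinal, (3.1) becomes

$$\mathrm{Free}(L)(U)\simeq\Lambda\big(|J(U)|\big),$$

naturally in $U$. So (W) and (L) follow from Lemma 3.1.

Discs are connected and non-empty, so $J(U\sqcup U')=J(U)\times J(U')$ and $J(\varnothing)$ is a point. As $\otimes$ preserves colimits in each variable, (3.1) gives (M). □

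## 3.2 Resolutions and colimits

For $F\in\mathcal P$, let $B_qF=(\mathrm{Free}\circ G)^{q+1}F$ be the simplicial bar resolution. Write $BF$ for its colimit and $\epsilon\colon BF\to F$ for the augmentation.

**Proposition 3.3.** *The subcategory $\mathrm{Fact}$ is closed under sifted colimits. If $F\in\mathcal P$ satisfies* (L), *then:*

1. *each $B_qF$ is free on a local system, and $BF\in\mathrm{Fact}$;*
2. *$\epsilon$ is an equivalence on discs;*
3. *$\epsilon$ is an equivalence if and only if $F\in\mathrm{Fact}$.*

*Proof.* Sifted colimits are objectwise by (F1). They commute with colimits and with finite tensor products, so they preserve (W), (M) and (L).

By Proposition 3.2, $G\circ\mathrm{Free}$ preserves local systems. Induction on $q$ shows that $B_qF$ is free on a local system, hence lies in $\mathrm{Fact}$, and (1) follows. The augmented simplicial object $GB_\bullet F\to GF$ is split by the unit of the adjunction, and $G$ preserves its colimit by (F1). This gives (2). Finally, (3) follows from (1), (2) and Lemma 2.2. □

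**Theorem 3.4.** *The subcategory $\mathrm{Fact}\subseteq\mathcal P$ is closed under all colimits and is generated under colimits by a set $K$.*

*Proof.* For closure, it remains to treat finite coproducts. The initial object is $\mathrm{Free}(0)$, which lies in $\mathrm{Fact}$. For $F,F'\in\mathrm{Fact}$, Proposition 3.3 gives

$$F\amalg F'\simeq\operatorname*{colim}_{[q]\in\Delta^{\mathrm{op}}}\big(B_qF\amalg B_qF'\big).$$

Each term has the form $\mathrm{Free}(L)\amalg\mathrm{Free}(L')\simeq\mathrm{Free}(L\amalg L')$ with $L,L'\in\mathrm{Loc}$, so it lies in $\mathrm{Fact}$. The colimit is sifted, so $F\amalg F'\in\mathrm{Fact}$.

Choose a set generating $\mathrm{Loc}$ under colimits, and let $K$ be its image under $\mathrm{Free}$. The closure of $K$ under colimits contains $\mathrm{Free}(L)$ for every local system $L$. It therefore contains every $F\simeq BF$ in $\mathrm{Fact}$. □

# 4 The model structures

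## 4.1 One right Bousfield localization

Given a set $K$ of objects in a model category, a map $f$ is a *$K$-equivalence* if $\mathrm{Map}(A,f)$ is an equivalence for all $A\in K$. An object $A$ is *$K$-colocal* if $\mathrm{Map}(A,-)$ inverts all $K$-equivalences. We use the following existence theorem [3, Proposition 5.13] (compare [10, Theorem 5.1.1]).

*A right proper combinatorial model category has a second model structure with the same fibrations, whose weak equivalences are the $K$-equivalences and whose cofibrant objects are the cofibrant $K$-colocal objects.*

*Proof of Theorem A.* The projective model structure on prefactorization algebras is right proper, because its pullbacks, fibrations and weak equivalences are objectwise. Localize it at the set $K$ of Theorem 3.4. The bifibrant objects are then the projectively bifibrant $K$-colocal algebras. By the Yoneda lemma, the $K$-equivalences between $K$-colocal objects are the objectwise equivalences.

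It remains to identify the $K$-colocal objects with $\mathrm{Fact}$. They contain $K$ and are closed under colimits, so they contain $\mathrm{Fact}$. Conversely, Theorem 3.4 implies that $\mathrm{Fact}$ is presentable and that its inclusion in $\mathcal P$ has a right adjoint $\rho$. The counit $\rho F\to F$ is a $K$-equivalence. If $F$ is $K$-colocal, the identity of $F$ lifts along it. So $F$ is a retract of $\rho F$ and lies in $\mathrm{Fact}$. □

## 4.2 Comparison with the extension and enriched models

In this subsection $\mathcal V$ need not be right proper.

**Extension model structures.** Let $\iota\colon\mathcal B\subseteq\mathcal N$ be a full suboperad. Call a map of $\mathcal N$-algebras a *$\mathcal B$-equivalence* if it is an equivalence on the colors of $\mathcal B$. Call an algebra $A$ *$\mathcal B$-colocal* if $\mathrm{Map}(A,-)$ inverts $\mathcal B$-equivalences. The *extension model structure* of [6] has the projective fibrations as fibrations and the $\mathcal B$-equivalences as weak equivalences. We verify the three properties of it that we need.

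- *It exists and is combinatorial.* Take the generating acyclic cofibrations of $\mathcal A\mathrm{lg}_{\mathcal N}$, together with the images under $\iota_\sharp$ of the generating cofibrations of $\mathcal A\mathrm{lg}_{\mathcal B}$. The maps with the right lifting property against this set are exactly the projective fibrations that are $\mathcal B$-equivalences. So the recognition theorem [12, Theorem 2.1.19] applies.
- *Its cofibrant objects are the projectively cofibrant $\mathcal B$-colocal algebras.* Cofibrant objects have both properties, since the identity to the projective structure is left Quillen. Conversely, let $A$ have both. A cofibrant replacement $A'\to A$ is a fibration and a $\mathcal B$-equivalence between $\mathcal B$-colocal objects. It is thus a projective acyclic fibration, and $A$ is a retract of $A'$.
- *It is Quillen equivalent to $\mathcal A\mathrm{lg}_{\mathcal B}$ via $\iota_\sharp$.* Indeed, $\iota^*$ creates its weak equivalences, and the derived unit is an equivalence by (F2).

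**The four corners.** Let $\mathsf E_X\subseteq\mathsf{Disj}(X)$ be the full suboperad on discs. The colors of the enriched operad $\mathcal M_X$ of [6, Definition 3.8] are $n$-manifolds embedded in $X$. Its space of operations $\mathcal M_X(T_1,\dots,T_k;N)$ is the homotopy fiber of

$$\mathrm{Emb}(T_1\sqcup\dots\sqcup T_k,N)\longrightarrow\prod_i\mathrm{Emb}(T_i,X)$$

over the given embeddings. Let $\mathcal E_X\subseteq\mathcal M_X$ be the full suboperad on copies of $\mathbb R^n$. The canonical map $\mathsf{Disj}(X)\to\mathcal M_X$ restricts to $\ell\colon\mathsf E_X\to\mathcal E_X$. The model category $\mathcal F\mathrm{act}^{\mathrm{enr}}_X$ is the extension model structure for $\mathcal E_X\subseteq\mathcal M_X$.

By [9, §7, especially Theorem 7.18], a combinatorial model category has a left Bousfield localization at any set $\mathcal S$ of maps, as a left semimodel category. It has the same cofibrations, its weak equivalences are the $\mathcal S$-local equivalences, and its fibrant objects are the fibrant $\mathcal S$-local objects. It satisfies the usual universal property.

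Let $\mathcal S$ consist of the maps corepresenting $\mathrm{Map}(v,F(D))\to\mathrm{Map}(v,F(D'))$, where $D\subseteq D'$ are discs and $v$ runs over a set of generators of $\mathcal V_\infty$. Being $\mathcal S$-local means satisfying (L). Localizing $\mathcal A\mathrm{lg}_{\mathsf E_X}$ at $\mathcal S$ gives $\mathcal A\mathrm{lg}^{\mathrm{lc}}_{\mathsf E_X}$. Localizing the extension model structure for $\mathsf E_X\subseteq\mathsf{Disj}(X)$ gives $\mathcal F\mathrm{act}^{\mathrm{lc}}_X$.

The next statement is essentially Lurie's [14, §5.4.5]. We prove it with free algebras.

**Proposition 4.1.** *Restriction along $\ell$ identifies $\mathrm{Alg}_{\mathcal E_X}(\mathcal V_\infty)$ with the $\infty$-category of $\mathsf E_X$-algebras satisfying* (L).

*Proof.* Every embedding $\mathbb R^n\to\mathbb R^n$ is isotopic to a diffeomorphism, so the unary operations of $\mathcal E_X$ form an $\infty$-groupoid $\mathcal X$. Let $\widetilde J_k(U)$ be the ordered version of $J_k(U)$. We claim that, for $T_1,\dots,T_k\in\mathcal X$, composition induces an equivalence

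$$\operatorname*{colim}_{(D_i)\in\widetilde J_k(U)}\ \prod_i\mathcal X(T_i,D_i)\xrightarrow{\ \sim\ }\mathcal M_X(T_1,\dots,T_k;U).\tag{4.1}$$

Homotopy fibers over a fixed base commute with homotopy colimits. So it suffices to consider $\operatorname{colim}\prod_i\mathrm{Emb}(T_i,D_i)\to\mathrm{Emb}(\bigsqcup_iT_i,U)$. Taking derivatives at the origins identifies the target, up to natural weak equivalence, with the space of $k$-tuples of tangent frames at distinct points of $U$ [11, §6]. Likewise, $\prod_i\mathrm{Emb}(T_i,D_i)$ is identified with the open subset lying over $\prod_iD_i$. The claim follows from (F3), with the same cofiltered posets as in Lemma 3.1.

For $k=1$ and $U=X$, the target of (4.1) is contractible. This says that $\mathsf D\to\mathcal X$ is cofinal. Hence $|\mathsf D|\simeq\mathcal X$ and $\mathrm{Fun}(\mathcal X,\mathcal V_\infty)\simeq\mathrm{Loc}$.

Both $\infty$-categories in the statement therefore have forgetful functors to $\mathrm{Loc}$, compatible with $\ell^*$. These functors are conservative and preserve sifted colimits. They have left adjoints, by (F2) and Proposition 3.2. By the comparison theorem for monadic functors [14, Corollary 4.7.3.16], it suffices to show that $\ell^*$ preserves free algebras.

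By (F2), the free $\mathcal E_X$-algebra on $L$ has value

$$\coprod_k\Big(\mathcal E_X(-;D)\otimes_{\mathcal X^k}L^{\boxtimes k}\Big)_{h\Sigma_k}$$

at a disc $D$. Formula (4.1) writes the weight $\mathcal E_X(-;D)$ as a colimit of representables indexed by $\widetilde J_k(D)$. The group $\Sigma_k$ acts freely on this poset with quotient $J_k(D)$. So the canonical map from $\operatorname{colim}_{J(D)}L^\otimes$, the value of the free $\mathsf E_X$-algebra, is an equivalence. □

*Proof of Theorem B.* The bifibrant objects of $\mathcal F\mathrm{act}^{\mathrm{lc}}_X$ are the projectively bifibrant, $\mathsf E_X$-colocal algebras satisfying (L). Let $F$ satisfy (L). Free algebras are $\mathsf E_X$-colocal by adjunction, hence so is $BF$. Moreover, $\epsilon\colon BF\to F$ is an $\mathsf E_X$-equivalence. So $F$ is $\mathsf E_X$-colocal exactly when $\epsilon$ is an equivalence, which by Proposition 3.3 means $F\in\mathrm{Fact}$. A weak equivalence between bifibrant objects is an equivalence on discs, hence objectwise by Lemma 2.2.

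The square is induced by the square of operads. Before localizing at $\mathcal S$, all four restriction functors preserve fibrations and weak equivalences. The adjunctions descend to the localizations, because the vertical restrictions take values in algebras satisfying (L) and the top functor matches the two sets $\mathcal S$. The horizontal functors are Quillen equivalences by the third property of extension model structures, which persists after localizing at corresponding sets. The left vertical functor is a Quillen equivalence by Proposition 4.1, and the right one by 2-out-of-3.

Finally, suppose that $\mathcal V$ is right proper. Every $\mathsf E_X$-equivalence is a $K$-equivalence, so the identity is left Quillen from the structure of Theorem A to the extension model structure, and hence to $\mathcal F\mathrm{act}^{\mathrm{lc}}_X$. It is a Quillen equivalence because both have the same bifibrant objects and the same weak equivalences between them. □

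# 5 Consequences and variations

**Cosheafification.** The right adjoint $\rho$ assigns a universal locally constant factorization algebra $\rho F\to F$ to every prefactorization algebra. In the model structure of Theorem A it is cofibrant replacement. If $F$ satisfies (L), Proposition 3.3 shows that $\rho F\simeq BF$, and that this agrees with $F$ on discs. This is the multiplicative cosheafification asked for by Gwilliam and Rejzner [8], in the locally constant case considered in [6].

**Topological manifolds.** Sections 2, 3 and 4.1 never use the smooth structure. With "disc" meaning an open subset homeomorphic to $\mathbb R^n$, they prove Theorem A verbatim for topological manifolds. Ordinary Weiss covers suffice, whereas [6, §5] passes to hypercovers in this setting.

# A On the left localization of the extension model structure

The following example satisfies [6, Hypothesis 4.11], by [6, Theorem B.2].

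**Proposition A.1.** *Let $X=\mathbb R$ and $\mathcal V=\mathcal C\mathsf h(\mathbb Q)$. No model structure on prefactorization algebras has the cofibrations of the extension model structure for $\mathsf E_X$ and the $\mathcal S$-local equivalences as weak equivalences.*

*Proof.* All constructions of algebras in this proof are strict. Freely adjoining an element $x$ at a non-empty open set $U$ to an algebra $A$ gives

$$A[x](V)=\begin{cases}A(V)\oplus A(V\setminus\overline U)\,x&\text{if }U\subseteq V,\\ A(V)&\text{otherwise.}\end{cases}$$

Indeed, at most one member of a disjoint family contains $U$, and the others then avoid $\overline U$. So the formula defines an algebra, and the inclusions $(V\setminus\overline U)\sqcup U\subseteq V$ give it the universal property.

Let $\mathbf 1$ be the initial algebra, with constant value $\mathbb Q$. Put $U=(0,1)$ and $W=\mathbb R\setminus[0,1]$. Form $C$ from $\mathbf 1$ by adjoining a $0$-cycle $x$ at $U$ and a $1$-chain $h$ at $\mathbb R$ with $dh=x$. Both cells are attached at discs, so $\mathbf 1\to C$ is a cofibration. It is an $\mathcal S$-local equivalence, because $\mathrm{Map}(C,Z)$ is the homotopy fiber of the map of spaces underlying $Z(U)\to Z(\mathbb R)$.

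Let $A$ be the square-zero extension of $\mathbf 1$ by the precosheaf with value $\mathbb Q\,m$ at $W$, in degree $0$, and value zero at every other open set. Since $W$ is not a disc, $\mathbf 1\to A$ is an isomorphism on discs. If the model structure existed, the pushout $A\to A\amalg C$ of $\mathbf 1\to C$ would be an acyclic cofibration. Then $\mathbf 1\to A\amalg C$ would be an $\mathcal S$-local equivalence.

The only interval $V\supseteq U$ with $V\setminus\overline U=W$ is $\mathbb R$. By the formula above, $A\amalg C$ therefore agrees with $C$ on all intervals other than $\mathbb R$, while

$$(A\amalg C)(\mathbb R)=C(\mathbb R)\oplus\mathbb Q\,mx,\qquad d(mx)=0.$$

Let $C[z]$ be obtained from $C$ by adjoining a $0$-cycle $z$ at $\mathbb R$. The map $C[z]\to A\amalg C$ given by $z\mapsto mx$ is an isomorphism on discs. So $\mathbf 1\to C[z]$ would be an $\mathcal S$-local equivalence too. But $C[z]$ is cofibrant, $\mathbf 1$ is $\mathcal S$-local, and $\pi_0\mathrm{Map}(C[z],\mathbf 1)\cong\mathbb Q$ is not a point. This is a contradiction. □

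*Remark* A.2. The example shows that restriction to discs does not preserve local equivalences, so the two localizations cannot be interchanged. The aside following [6, Proposition 4.19] relies on that interchange.

# References

[1] K. Arakawa, V. Carmona and F. Pratali, *Relative dendroidal Rezk nerve and applications*, arXiv:2606.11895.

[2] D. Ayala and J. Francis, *Factorization homology of topological manifolds*, J. Topol. 8 (2015).

[3] C. Barwick, *On left and right model categories and left and right Bousfield localizations*, Homology Homotopy Appl. 12 (2010).

[4] M. Blans and S. Linskens, *Free algebras via monoidal envelopes*, arXiv:2605.03150.

[5] D. Calaque, habilitation thesis, 2013.

[6] V. Carmona, R. Flores and F. Muro, *A model structure for locally constant factorization algebras*, arXiv:2107.14174, version of January 2026.

[7] K. Costello and O. Gwilliam, *Factorization algebras in quantum field theory*, Vol. 1, Cambridge University Press, 2017.

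[8] O. Gwilliam and K. Rejzner, *Relating nets and factorization algebras of observables: free field theories*, Comm. Math. Phys. 373 (2020).

[9] S. Henry, *Combinatorial and accessible weak model categories*, J. Pure Appl. Algebra 227 (2023); arXiv:2005.02360.

[10] P. Hirschhorn, *Model categories and their localizations*, AMS, 2003.

[11] G. Horel, *Factorization homology and calculus à la Kontsevich Soibelman*, J. Noncommut. Geom. 11 (2017).

[12] M. Hovey, *Model categories*, AMS, 1999.

[13] E. Karlsson, C. Scheimbauer and T. Walde, *Assembly of constructible factorization algebras*, arXiv:2403.19472.

[14] J. Lurie, *Higher Algebra*, 2017.

[15] T. Matsuoka, *Descent properties of the topological chiral homology*, arXiv:1409.6944.

[16] D. Pavlov and J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018).

[17] M. Weiss, *Embeddings from the point of view of immersion theory, Part I*, Geom. Topol. 3 (1999).
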